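\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dD}{\mathrm{d}_{\D}}
\newcommand{\dH}{\mathrm{d}_{\Ha}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\begin{center}
{\Large\bf Pick interpolation by univalent functions,\\[3mm]
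nested hyperbolic disks and the Loewner equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{center}
\begin{minipage}{13.2cm}
{\bf Abstract.} {\small We give an explicit necessary and sufficient condition
for a univalent self-map of the unit disk to take three prescribed values at three
given points. Rogosinski's lemma for univalent functions, due to Roth and
Schlei{\ss}inger, is a limiting case. Using the chordal Loewner equation we then
show that three is best possible. For any four or more points the region of values
is not subanalytic, so no finite system of real-analytic inequalities, and in
particular no Pick matrix, describes it.}
\end{minipage}
\end{center}

\section{Results: three points}

Let $\D$ be the open unit disk and $\dD$ its hyperbolic distance of curvature $-1$.
Roth and Schlei{\ss}inger \cite{RS} found the analogue of Rogosinski's lemma for
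univalent functions: for $z_0,w_0\in\D\setminus\{0\}$, there is a univalent
$f:\D\to\D$ with $f(0)=0$, $f'(0)>0$ and $f(z_0)=w_0$ if and only if
\begin{equation}\label{eq:RS}
|\Arg (w_0/z_0)|\le \dD(0,z_0)-\dD(0,w_0).
\end{equation}
The region of values for a prescribed $f'(0)$ was described by Gorjainov and
Gutljanski \cite{GG} and by Koch and Schlei{\ss}inger \cite{KS}. Versions with
boundary normalizations are given in \cite{GP,PS}.

The results of \cite{GG,KS,RS} concern interpolation at three nodes, two of which
have merged. In this note the nodes are arbitrary. For a tuple
$\z=(z_1,\dots,z_n)$ of distinct points of $\D$ we study
\[
\V(\z):=\{(f(z_1),\dots,f(z_n)) \,:\, f:\D\to\D \text{ univalent}\}.
\]
Without univalence, this set is described for every $n$ by Pick's theorem.

Let $n=3$ and put
\[
P_\z(\zeta):=\prod_{j=1}^3(\zeta-z_j)(1-\overline{z_j}\zeta).
\]
Choose a continuous branch of $\sqrt{P_\z}$ on the closed hyperbolic triangle with
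vertices $z_1,z_2,z_3$. If the three points are \emph{collinear}, that is, lie on
one geodesic, we bend the longest side slightly so that it misses the middle point.
Either direction may be used. Integrating along the sides, we define
\begin{equation}\label{eq:tau}
A_j:=\int_{z_1}^{z_j}\frac{\zeta\,d\zeta}{\sqrt{P_\z(\zeta)}},\qquad
B_j:=\int_{z_1}^{z_j}\frac{d\zeta}{\sqrt{P_\z(\zeta)}},\qquad
\tau_\z(\kappa):=\frac{A_3-\kappa B_3}{A_2-\kappa B_2}.
\end{equation}
We shall see that $\tau_\z(\partial\D)$ is a circle. It lies in the upper
half-plane $\Ha$ if the triangle is positively oriented, and in the lower
half-plane otherwise. Let $K(\z)$ be the closed disk bounded by this circle. Its
euclidean center and radius are
\[
C(\z)=\frac{A_3\overline{A_2}-B_3\overline{B_2}}{|A_2|^2-|B_2|^2},\qquad
R(\z)=\frac{|A_3B_2-A_2B_3|}{\bigl||A_2|^2-|B_2|^2\bigr|}.
\]

\begin{theorem}\label{thm:1}
Let $\z$ and $\w$ be triples of distinct points of $\D$.
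\begin{itemize}
\item[(a)] If the two triangles have the same orientation, then $\w\in\V(\z)$ if
and only if $K(\w)\subseteq K(\z)$, that is,
\begin{equation}\label{eq:main}
|C(\z)-C(\w)|\le R(\z)-R(\w).
\end{equation}
\item[(b)] If they have opposite orientations, then $\w\in\V(\z)$ if and only if
one of the three maps
\[
\tau\mapsto-\tau,\qquad \tau\mapsto 2-\tau,\qquad \tau\mapsto\frac{\tau}{2\tau-1}
\]
sends $K(\w)$ into $K(\z)$.
\end{itemize}
Every $\w\in\V(\z)$ is attained by a composition of two maps, each of which is an
automorphism of $\D$ or maps $\D$ onto $\D$ minus an analytic slit.
\end{theorem}

In particular, fixing $w_1$ and $w_2$ gives the exact region of values of $f(z_3)$
under any two interpolation conditions. When the first two nodes merge,
\eqref{eq:main} becomes elementary and we recover the results of \cite{GG,KS,RS}
in the following form.

\begin{corollary}\label{cor:1}
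Let $z_0,w_0\in\D\setminus\{0\}$ and $\lambda>0$. There is a univalent $f:\D\to\D$
with $f(0)=0$, $f'(0)=\lambda$ and $f(z_0)=w_0$ if and only if
\begin{equation}\label{eq:conf}
\left|\Log\frac{\lambda z_0(1-|w_0|^2)}{w_0(1-|z_0|^2)}\right|
\le\dD(0,z_0)-\dD(0,w_0).
\end{equation}
Minimizing the left-hand side over $\lambda$ gives \eqref{eq:RS}.
\end{corollary}

Theorem \ref{thm:1} also identifies the triangles that no univalent map can turn
over. Consider the closed ideal triangle with vertices $0,1,\infty$,
\[
\Delta:=\{\tau\in\Ha \,:\, 0\le\Re\tau\le1,\ |\tau-\tfrac12|\ge\tfrac12\}.
\]

\begin{corollary}\label{cor:2}
Let $\z$ be non-collinear and positively oriented. Then every $\w\in\V(\z)$ is
non-collinear and positively oriented if and only if $K(\z)\subseteq\Delta$.
\end{corollary}

\begin{remark}
Hyperelliptic periods were used by Krzy\.z \cite{Kr} to describe the values of
$f(z_1)/f(z_2)$ in the class $\mathcal S$. The double cover of $\D$ branched over
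$\z$ is a once-holed torus, and $K(\z)$ is its moduli disk in the sense of Shiba
\cite{Sh}. Masumoto \cite{Ma} characterized, by three extremal lengths, when one
\emph{marked} once-holed torus embeds into another. Proposition \ref{prop:marked}
below is a version of his theorem that respects the covering involution. We prove
it in full, but the method of slit tori belongs to these two authors. An
interpolation problem carries no marking, so that criterion leaves infinitely many
cases to be tested. Theorem \ref{thm:1} reduces them to one, or three, explicit
inequalities.
\end{remark}

\section{Results: four or more points}

It is natural to ask for a full analogue of Pick's theorem, that is, for a matrix
whose positivity characterizes $\V(\z)$ for every $n$. There is none, even in an
arbitrarily small neighborhood of the data $\w=\z$ of the identity map.

Recall that a set is \emph{semianalytic} if it is locally a finite Boolean
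combination of sets $\{F\ge0\}$ with $F$ real-analytic. It is \emph{subanalytic} if
it is locally a projection of a bounded semianalytic set.

\begin{theorem}\label{thm:2}
Let $\z=(z_1,\dots,z_n)$ be any tuple of distinct points of $\D$.
\begin{itemize}
\item[(a)] If $n\le3$, there is a Hermitian matrix $M(\w)$, real-analytic near
$\z$, such that for $\w$ near $\z$ we have $\w\in\V(\z)$ if and only if
$M(\w)\ge0$.
\item[(b)] If $n\ge4$, there is no neighborhood of $\z$ in which $\V(\z)$ is
subanalytic.
\end{itemize}
\end{theorem}

Part (b) excludes real-analytic Pick matrices of every size, and also finitely many
alternatives as in Theorem \ref{thm:1}(b). It even excludes criteria that ask for
the positivity of such a matrix for some, or for all, values of auxiliary
parameters in a compact box on which the matrix is real-analytic.

The obstruction comes from a sharp inequality in the upper half-plane. We write
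$m_k=m_k(\sigma):=\int s^k\,d\sigma(s)$ for the moments of a measure $\sigma$ on
$\R$.

\begin{theorem}\label{thm:3}
Let $a>0$, and let $\sigma$ be a probability measure with $m_4<\infty$ such that
\begin{equation}\label{eq:g}
g(x)=x+\int\frac{d\sigma(s)}{s-x}
\end{equation}
is univalent in $\Ha$. Then
\[
E_a(\sigma):=m_4-m_2-m_1^2-4am_1\ \ge\
h(a):=\int_0^1\min_{u\in\R}\,(u^4+2tu^2-4au)\,dt .
\]
Equality holds for some such $\sigma$ with compact support. As $a\downarrow0$,
\begin{equation}\label{eq:log}
h(a)=\tfrac43\,a^2\log a+O(a^2).
\end{equation}
\end{theorem}

We shall recover $h$ from $\V(\z)$ by operations that preserve subanalyticity. The
logarithm in \eqref{eq:log} then proves Theorem \ref{thm:2}(b).

\begin{remark}
Building on work of Ioffe, Kahn, Pilgrim and Thurston \cite{KPT} characterized the
homotopy classes of embeddings of finite Riemann surfaces that contain a conformal
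embedding; see also Fortier Bourque \cite{FB}. Their theorem applies to $\V(\z)$
for every $n\ge2$, and it compares the extremal lengths of all simple multi-curves.
Theorems \ref{thm:1} and \ref{thm:2} show that these infinitely many conditions can
be replaced by finitely many analytic ones precisely when $n\le3$. The idea of
detecting non-subanalyticity of a reachable set through a transcendental term is
known from sub-Riemannian geometry \cite{ABCK}. Theorem \ref{thm:3} is in the
spirit of the Fekete--Szeg\H{o} inequality and its proof by Loewner's method
\cite[Chapter 3]{Du}.
\end{remark}

\section{Proofs: three points}

The proofs rest on a quadratic form that decreases under univalent maps.

\subsection{The basic inequality}

Let $\Sigma=\Sigma_\z$ be the part of the curve $y^2=P_\z(\zeta)$ over
$\overline\D$. It is a compact bordered Riemann surface of genus one with connected
border, and it carries the involution $\iota(\zeta,y)=(\zeta,-y)$. We write
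$\gamma\cdot\delta$ for the intersection number on $H_1(\Sigma,\R)$. On
$\partial\D$ we have $P_\z=\zeta^3\prod|\zeta-z_j|^2$, so the elements of
\[
W:=\{(b\zeta-\overline b)\,d\zeta/y \,:\, b\in\C\}
\]
are holomorphic differentials that are real along $\partial\Sigma$. A nonzero
element of $W$ has exactly two zeros. They are simple and lie over the point
$\kappa=\overline b/b\in\partial\D$, which determines the element up to a real
factor.

The next lemma is classical. The quantity $\Lambda(\gamma)$ is the extremal length
of the homology class $\gamma$, see \cite{Ac}.

\begin{lemma}\label{lem:form}
For each $\gamma\in H_1(\Sigma,\R)$ there is exactly one holomorphic differential
$\varphi_\gamma$ on $\Sigma$ that is real along $\partial\Sigma$ and satisfies
$\Im\int_\delta\varphi_\gamma=\gamma\cdot\delta$ for all $\delta$. It belongs to
$W$. The bilinear form
$\Lambda(\gamma,\delta):=\Re\int_\delta\varphi_\gamma$ is symmetric and positive
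definite, and
\begin{equation}\label{eq:max}
\Lambda(\gamma):=\Lambda(\gamma,\gamma)
=\max_\eta\ \Bigl(\int_\gamma\eta\Bigr)^2\Big/\|\eta\|^2 .
\end{equation}
Here $\eta\ne0$ runs over the smooth closed real $1$-forms on the interior of
$\Sigma$ with $\|\eta\|^2:=\iint\eta\wedge*\eta<\infty$. For $\gamma\neq0$ the
maximizers are the multiples of $\Re\varphi_\gamma$.
\end{lemma}

\begin{proof}
If $\varphi$ is real along $\partial\Sigma$ and $\Im\varphi=dv$ is exact, then $v$
is harmonic and constant on the border, so $\varphi=0$. This proves uniqueness.
Existence in $W$ follows since $\dim_\R W=2$.

Write $\Im\varphi_\gamma=\omega+dv$, where $\omega$ is closed with compact support
in the interior and $v=0$ on $\partial\Sigma$. For $\eta$ as above we have
$\iint\eta\wedge dv=0$, and $\iint\eta\wedge\omega=\int_\gamma\eta$ by the bilinear
relation. As $\Im\varphi_\gamma=*\Re\varphi_\gamma$, we obtain
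$\int_\gamma\eta=\langle\eta,\Re\varphi_\gamma\rangle$. Hence
$\Lambda(\gamma,\delta)=\langle\Re\varphi_\gamma,\Re\varphi_\delta\rangle$, and the
rest is the Cauchy--Schwarz inequality.
\end{proof}

Now let $f:\D\to\D$ be univalent with $f(\z)=\w$. The function
$(P_\w\circ f)/P_\z$ is holomorphic and zero-free in $\D$, so it has a square root.
Therefore $f$ lifts to a conformal embedding $F$ of the interior of $\Sigma_\z$
into that of $\Sigma_\w$. Pulling back by $F$ does not increase $\|\eta\|$, so
\eqref{eq:max} gives
\begin{equation}\label{eq:basic}
\Lambda_\w(F_*\gamma)\le\Lambda_\z(\gamma)\qquad\text{for all }\gamma.
\end{equation}

\subsection{Shortening a slit}

Fix $\gamma\neq0$ and let $L$ be the period group of $\varphi_\gamma$. The two
zeros of $\varphi_\gamma$ divide $\partial\Sigma$ into two arcs. They are
interchanged by $\iota$, so they have the same $|\varphi_\gamma|$-length $2\ell$,
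and $\varphi_\gamma$ has opposite signs on them. Glue the arcs together
isometrically, keeping their endpoints fixed. In the coordinate
$u=\int\varphi_\gamma$ the gluing is by translations, and the angle at each
endpoint is $2\pi$. We obtain a closed torus on which $du$ has no zeros. Thus $L$
is a lattice, and the interior of $\Sigma$ is identified with
\[
T_\ell:=(\C/L)\setminus[-\ell,\ell].
\]
The slit is embedded, $\iota$ becomes $u\mapsto-u$, and $H_1(\Sigma,\Z)$ is
identified with $L$.

The points over $z_1,z_2,z_3$ become the three half-periods $e_1,e_2,e_3$. Let
$\gamma_j$ be the cycle lying over a simple arc that avoids $z_j$ and joins the
other two nodes $z_k,z_l$. Then
\begin{equation}\label{eq:half}
\tfrac12\int_{\gamma_j}\varphi_\gamma\equiv e_k-e_l\equiv e_j \pmod L .
\end{equation}
So the class of $\gamma_j$ modulo $2$ does not depend on the arc. We call an
isomorphism $\theta:H_1(\Sigma_\z,\Z)\to H_1(\Sigma_\w,\Z)$ \emph{admissible} if it
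preserves intersection numbers and, for each $j$, the class of $\gamma_j$ modulo
$2$. The map $F_*$ in \eqref{eq:basic} is admissible. Determinants of quadratic
forms will be taken with respect to an integral basis.

For $0<p\le\ell$, the quotient of $T_p:=(\C/L)\setminus[-p,p]$ by $u\mapsto-u$ is a
sphere minus an arc, and hence conformally a disk. So $T_p$ is the interior of
$\Sigma_{\z'}$, where $\z'$ is the image of $(e_1,e_2,e_3)$. The inclusion
$T_\ell\subseteq T_p$ descends to a univalent self-map of $\D$ that sends $\z$ to
$\z'$. For $p<\ell$ it omits exactly one analytic slit. Let $\Lambda_p$ be the form
of $T_p$. For the closed torus $T_0:=\C/L$ put
\[
\Lambda_0(\delta):=\Bigl|\int_\delta du\Bigr|^2\Big/\operatorname{area}(T_0).
\]
This form has determinant $1$. Lemma \ref{lem:form} holds for $T_0$ and
$\Lambda_0$ too, with the constant multiples of $du$ in place of $W$.

\begin{lemma}\label{lem:slit}
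We have $\Lambda_p(\delta)=\Lambda_0(\delta)+k(p)\,(\gamma\cdot\delta)^2$, where
$k$ is continuous and strictly increasing on $[0,\ell]$ with $k(0)=0$. In
particular $\det\Lambda_p=1+k(p)\Lambda_0(\gamma)$, and $\det\Lambda_\z>1$.
\end{lemma}

\begin{proof}
On every $T_p$ we have $\varphi_\gamma=du$, by the uniqueness in Lemma
\ref{lem:form}. So $\gamma$ lies in the kernel of $\Lambda_p-\Lambda_0$, which
gives the formula. By \eqref{eq:max}, $k$ is nondecreasing.

Suppose that $k(p)=k(q)$ with $0\le p<q$. Take $\delta$ independent of $\gamma$,
and let $\psi$ be the differential $\varphi_\delta$ of $T_p$. The restriction of
$\Re\psi$ to $T_q$ is a maximizer in \eqref{eq:max}, so $\psi$ is a real multiple
of the differential $\varphi_\delta$ of $T_q$. But $\psi$ is holomorphic in $u$ at
$u=q$. It therefore vanishes at this border point of $T_q$, where the local
coordinate is $\sqrt{u-q}$. So does $du=\varphi_\gamma$. Hence $\varphi_\delta$ and
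$\varphi_\gamma$ are proportional over $\R$, a contradiction.

For $q$ near $p>0$, some diffeomorphism of the torus that is $C^1$-close to the
identity maps $T_p$ onto $T_q$. By \eqref{eq:max}, $k$ is continuous at $p$. As
$p\downarrow0$, the differentials $\varphi_\delta$ of $T_p$ have bounded norms. Any
locally uniform limit is holomorphic and square integrable on $T_0\setminus\{0\}$,
so it extends to $T_0$. Its imaginary periods identify it as the differential
$\varphi_\delta$ of $T_0$. Hence $\Lambda_p\to\Lambda_0$.
\end{proof}

\begin{proposition}\label{prop:marked}
\begin{itemize}
\item[(i)] If $Q\le\Lambda_\z$ is a positive definite form with $\det Q>1$, then
$Q=\Lambda_\w\circ F_*$ for a univalent $f$ with $f(\z)=\w$. This $f$ is a
composition as in Theorem \ref{thm:1}.
\item[(ii)] If $\Lambda_\w\circ\theta=\Lambda_\z$ for an admissible $\theta$, then
an automorphism of $\D$ maps $\z$ to $\w$.
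\item[(iii)] We have $\w\in\V(\z)$ if and only if
$\Lambda_\w\circ\theta\le\Lambda_\z$ for some admissible $\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Write $\Lambda_\z-Q=D_1+D_2$ with singular forms $D_1,D_2\ge0$. Take
$\gamma\ne0$ in the kernel of $D_1$. Then
$\Lambda_\z-D_1=\Lambda_0+k'(\gamma\cdot\delta)^2$ with $k'\le k(\ell)$. This form
dominates $Q$, so its determinant exceeds $1$ and $k'>0$. By Lemma \ref{lem:slit}
it equals $\Lambda_p$ for some $p\in(0,\ell]$. Now repeat the step on $T_p$ with
$D_2$.

(ii) The differentials $\varphi_\gamma$ and $\varphi_{\theta\gamma}$ have the same
periods on corresponding cycles. So the two surfaces are slit tori $T_\ell$ and
$T_{\ell'}$ in the same $\C/L$, and $\theta$ is the identity of $L$. Lemma
\ref{lem:slit} gives $\ell=\ell'$. By \eqref{eq:half}, the points over $z_j$ and
$w_j$ coincide. Pass to the quotient by $u\mapsto-u$.

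(iii) Necessity is \eqref{eq:basic}. For sufficiency, apply (i) to
$Q=\Lambda_\w\circ\theta$, and then apply (ii) to $\theta\circ F_*^{-1}$.
\end{proof}

\subsection{From forms to disks and proof of Theorem \ref{thm:1}}

Let $\alpha$ and $\beta$ be the cycles over the sides $z_1z_2$ and $z_1z_3$,
oriented so that their periods are twice the integrals in \eqref{eq:tau}. They meet
only over $z_1$, where they cross at half the signed angle of the triangle. So they
form an integral basis, with $\alpha\cdot\beta=1$ for positive and
$\alpha\cdot\beta=-1$ for negative orientation. By Cauchy's theorem the cycle over
the third side is $\pm(\beta-\alpha)$.

For $\tau\in\C\setminus\R$ put
$Q_\tau(x\alpha+y\beta):=|x+y\tau|^2/|\Im\tau|$. If $\tau$ and $\tau'$ lie in the
same half-plane, the eigenvalues of $Q_{\tau'}$ relative to $Q_\tau$ are
$e^{\pm\dH(\tau,\tau')}$, where $\dH$ is the hyperbolic distance there. Since
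$\det\Lambda_\z>1$, we can write
\[
\Lambda_\z=e^{\rho}Q_c,\qquad \rho=\rho(\z)>0,\quad c=c(\z),
\]
where $\Im c$ has the sign of $\alpha\cdot\beta$.

If $\varphi_\gamma$ vanishes over $\kappa$, then the form $\Lambda_0$ of Lemma
\ref{lem:slit} is $Q_\tau$ with $\tau=\tau_\z(\kappa)$, and $\Im\tau$ also has the
sign of $\alpha\cdot\beta$. The difference $\Lambda_\z-Q_\tau$ is positive
semidefinite with kernel $\R\gamma$. Hence $\dH(c,\tau_\z(\kappa))=\rho$, and
different $\kappa$ give different $\tau$. So $\tau_\z$ is a nonconstant M\"obius
map, and \emph{$K(\z)$ is the closed hyperbolic disk with center $c(\z)$ and radius
$\rho(\z)$.}

Let $\Gamma$ be the group of M\"obius maps whose matrix is integral, has
determinant $\pm1$ and is congruent to the identity modulo $2$. In the bases
$(\alpha,\beta)$, the admissible isomorphisms $\theta$ correspond, up to sign, to
those $g\in\Gamma$ that take the half-plane of $K(\w)$ to that of $K(\z)$.
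Moreover $\Lambda_\w\circ\theta=e^{\rho(\w)}Q_{g(c(\w))}$. So
$\Lambda_\w\circ\theta\le\Lambda_\z$ means that
$\dH(c(\z),g(c(\w)))\le\rho(\z)-\rho(\w)$, and Proposition \ref{prop:marked}(iii)
becomes
\begin{equation}\label{eq:Gamma}
\w\in\V(\z)\quad\Longleftrightarrow\quad
g(K(\w))\subseteq K(\z)\ \text{ for some }g\in\Gamma .
\end{equation}

It remains to discard all but four elements of $\Gamma$. Let $G$ be the group
generated by the reflections
\begin{equation}\label{eq:refl}
\tau\mapsto-\overline\tau,\qquad\tau\mapsto2-\overline\tau,\qquad
\tau\mapsto\frac{\overline\tau}{2\overline\tau-1}
\end{equation}
in the sides of $\Delta$. We use the classical facts that the triangles $r\Delta$,
$r\in G$, tile $\Ha$, that $G$ permutes them simply transitively, and that their
adjacency graph is a tree. The words of even length in $G$ are the $g\in\Gamma$ of
determinant $1$. Those of odd length are the maps $\tau\mapsto g(\overline\tau)$
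with $g\in\Gamma$ of determinant $-1$. Note also that $K(\overline\z)$ is the
complex conjugate of $K(\z)$.

\begin{lemma}\label{lem:center}
If $\z$ is positively oriented, then $c(\z)\in\Delta$.
\end{lemma}

\begin{proof}
Suppose that $c(\z)$ lies on an edge of the tiling. Then a reflection in $G$
preserves $K(\z)$, so $K(\z)=g(K(\overline\z))$ for some $g\in\Gamma$. By
Proposition \ref{prop:marked}(ii), an anticonformal automorphism of $\D$ fixes
$z_1,z_2,z_3$. Hence $\z$ is collinear.

The positively oriented non-collinear triples form a connected set, on which $c$ is
continuous. So $c$ maps this set into a single tile. For an equilateral triangle,
the rotational symmetry gives
$\Lambda(\alpha)=\Lambda(\beta)=\Lambda(\beta-\alpha)$, that is,
$c=e^{i\pi/3}\in\Delta$. The collinear case follows by continuity, if we move the
middle point slightly away from the bent side.
\end{proof}

We can now prove Theorem \ref{thm:1}. The conditions are sufficient by
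\eqref{eq:Gamma}, and the last assertion follows from the proof of Proposition
\ref{prop:marked}.

For necessity we may assume, after conjugating both triples, that $\z$ is
positively oriented. Let $K'$ be whichever of $K(\w)$ and its conjugate lies in
$\Ha$, and let $c'$ be its hyperbolic center. By Lemma \ref{lem:center}, both
$c(\z)$ and $c'$ lie in $\Delta$. By \eqref{eq:Gamma}, $r(K')\subseteq K(\z)$ for
some $r\in G$, whose length is even in case (a) and odd in case (b).

If $r\ne\mathrm{id}$, let $s\in G$ be the reflection in the side of $r\Delta$ that
faces $\Delta$. The geodesic containing this side separates $\Delta$ from
$r\Delta$. Therefore
\[
\dH(c(\z),sr(c'))\le\dH(c(\z),r(c')),
\]
and $sr(K')\subseteq K(\z)$. The word $sr$ is one letter shorter than $r$. In case
(a) we repeat this step until we reach the identity. In case (b) we stop at length
one, that is, at one of the maps \eqref{eq:refl}. This proves Theorem \ref{thm:1}.

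\subsection{Proof of Corollary \ref{cor:1}}

Consider $\z=(0,\varepsilon,z_0)$, where $\varepsilon\to0$ and
$\Arg(z_0/\varepsilon)$ stays in a compact subset of $(0,\pi)$. This triple is
positively oriented. To compute $K(\z)$ we rotate so that $0<z_0<1$, and we put
$q(\zeta):=(z_0-\zeta)(1-z_0\zeta)$. We have the elementary integrals
\[
\int_0^{z_0}\frac{d\zeta}{\sqrt q}=\frac{\dD(0,z_0)}{\sqrt{z_0}},\qquad
\int_0^{z_0}\Bigl(\frac1{\sqrt q}-\frac1{\sqrt{z_0}}\Bigr)\frac{d\zeta}{\zeta}
=\frac1{\sqrt{z_0}}\log\frac4{1-z_0^2},
\]
\[
\int_0^{\varepsilon}\frac{d\zeta}{\sqrt{\zeta(\zeta-\varepsilon)}}=\frac\pi i,
\qquad
\int_0^{z_0}\frac{d\zeta}{\sqrt{\zeta(\zeta-\varepsilon)}}
=\Log\frac{-4z_0}{\varepsilon}+o(1).
\]
By dominated convergence they give, up to a common constant factor,
\[
A_2-\kappa B_2=-\kappa\,\frac\pi i+O(\varepsilon),\qquad
A_3-\kappa B_3=\dD(0,z_0)-\kappa\Log\frac{-16z_0}{\varepsilon(1-z_0^2)}+o(1).
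\]
Hence, for arbitrary $z_0\ne0$,
\begin{equation}\label{eq:asym}
C(\z)=\frac i\pi\Log\frac{-16z_0}{\varepsilon(1-|z_0|^2)}+o(1),\qquad
R(\z)=\frac{\dD(0,z_0)}\pi+o(1).
\end{equation}

Suppose first that $w_0/z_0$ is not negative. Let $\varepsilon\to0$ along a ray on
which $z_0/\varepsilon$ and $w_0/\varepsilon$ lie in $\Ha$, and let
$\w=(0,\varepsilon',w_0)$ with $\varepsilon'/\varepsilon\to\lambda$. By
\eqref{eq:asym}, the two sides of \eqref{eq:main}, multiplied by $\pi$, tend to the
two sides of \eqref{eq:conf}. If $f$ exists, we take $\varepsilon'=f(\varepsilon)$
and obtain \eqref{eq:conf}. If \eqref{eq:conf} holds strictly, we take
$\varepsilon'=\lambda\varepsilon$. Then Theorem \ref{thm:1} provides univalent
interpolants for small $\varepsilon$, and a limit of these is the required $f$.

The other cases follow by approximation. If $f(z_0)/z_0$ is negative, then
$f(\zeta)/\zeta$ is nonconstant, and we apply \eqref{eq:conf} at nearby points
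where it is not negative. Conversely, suppose that \eqref{eq:conf} holds. If
$|w_0|=|z_0|$, the identity is a solution. Otherwise we vary $\lambda$ and
$\arg w_0$ so that the logarithm is multiplied by $t\in(0,1)$, solve the resulting
problem, and let $t\uparrow1$.

\subsection{Proof of Corollary \ref{cor:2}}

Let $K(\z)\subseteq\Delta$ and $\w\in\V(\z)$. In the notation above, the center of
$r(K')$ is an interior point of $\Delta$, which forces $r=\mathrm{id}$. So $\w$ is
positively oriented. It is not collinear, because a collinear triple may be given
either orientation.

If $K(\z)\not\subseteq\Delta$, then $K(\z)$ contains a small disk in the interior
of a tile adjacent to $\Delta$. By Proposition \ref{prop:marked}(i), this disk is
$r(K')$ for some $\w\in\V(\z)$. By Lemma \ref{lem:center}, $r$ has length one, so
$\w$ is negatively oriented.

\section{Proofs: four or more points}

\subsection{Proof of Theorem \ref{thm:3}}

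We use two known results.

The first is the chordal Loewner representation of Goryainov and Ba \cite{GB} and
Bauer \cite[Theorem 3.2]{Ba}. A function \eqref{eq:g} with $\sigma(\R)=1$ is
univalent if and only if $g=g_1$, where
\begin{equation}\label{eq:loew}
\dot g_t(x)=\int\frac{d\nu_t(u)}{u-g_t(x)},\qquad g_0(x)=x,
\end{equation}
for a measurable family of probability measures $\nu_t$ on $\R$. Each $g_t$ then
has the form \eqref{eq:g} with a measure $\sigma_t$ of mass $t$. (In \cite{Ba} this
is stated for the associated partial differential equation. Its transition maps,
with time reversed, solve \eqref{eq:loew}.)

The second is the Hamburger--Nevanlinna theorem \cite[Theorem 3.2.1]{Ak}. A finite
positive measure $\varrho$ has finite moments $c_0,\dots,c_4\in\R$ if and only if
\[
\int\frac{d\varrho(s)}{x-s}=\sum_{k=0}^4c_kx^{-k-1}+o(x^{-5})
\qquad\text{as } x=iy,\ y\to\infty .
\]

For real $u$, the function $1/(g_t(x)-u)$ is the Cauchy transform of a probability
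measure $\varrho_{t,u}$. Integrating \eqref{eq:loew} gives
\[
\sigma_t=\int_0^t\!\!\int\varrho_{r,u}\,d\nu_r(u)\,dr .
\]
In particular $\sigma_t\le\sigma$, so the moments $m_k(t)$ of $\sigma_t$ are finite
and bounded for $k\le4$. Expanding $1/(g_t-u)$ at infinity, we find that
$\varrho_{t,u}$ has the moments
\[
c_1=u,\qquad c_2=u^2+t,\qquad c_4=u^4+3tu^2+2u\,m_1(t)+m_2(t)+t^2 .
\]
By Tonelli's theorem $c_4$ is integrable with respect to $d\nu_t\,dt$, and hence so
is $u^4$. Therefore $\dot m_k=\int c_k\,d\nu_t$ almost everywhere, and
\[
\frac d{dt}\bigl(m_4-t\,m_2-m_1^2-4a\,m_1\bigr)
=\int(u^4+2tu^2-4au)\,d\nu_t(u).
\]
Integration over $[0,1]$ yields $E_a(\sigma)\ge h(a)$. Equality holds if $\nu_t$ is
the point mass at the minimizer $U(t)$, which is the real root of $u^3+tu=a$. This
driving function is continuous, so the corresponding $\sigma$ has compact support.

Finally, $h(0)=0$ and $h'(a)=-4\int_0^1U(t)\,dt$. The function $U$ decreases from
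$u_0=a^{1/3}$ to $u_1=a+O(a^3)$, and its inverse is $t=a/u-u^2$. Thus
\[
\int_0^1U(t)\,dt=u_1+a\log\frac{u_0}{u_1}-\frac{u_0^3-u_1^3}3
=-\tfrac23\,a\log a+O(a).
\]
This gives \eqref{eq:log} and completes the proof of Theorem \ref{thm:3}.

\subsection{Recovering $h$ from the region of values}

Let $n\ge4$. By a Cayley transform we replace $\D$ by $\Ha$, which does not affect
subanalyticity. Put $P(x):=\prod_{j=1}^4(x-z_j)(x-\overline{z_j})$, a polynomial
that is positive on $\R$. We define real affine functions of $\w$ by
\[
M_k(\w):=2P(0)\,\Re\sum_{j=1}^4\frac{z_j^k\,(w_j-z_j)}{P'(z_j)},
\qquad k=0,\dots,4 .
\]
Suppose that $\w=f(\z)$, where $f:\Ha\to\Ha$ has the Nevanlinna representation
\[
f(x)=bx+b'+\int\Bigl(\frac1{s-x}-\frac s{1+s^2}\Bigr)d\mu(s).
\]
Summing over the eight roots $\xi$ of $P$, we have $\sum\xi^k/P'(\xi)=0$ for
$k\le6$ and $\sum\xi^k/(P'(\xi)(s-\xi))=s^k/P(s)$ for $k\le 7$. Hence
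\begin{equation}\label{eq:Mk}
M_k(\w)=\int s^k\,\frac{P(0)}{P(s)}\,d\mu(s).
\end{equation}
For $a>0$ and $M_0(\w)>0$ put
\[
\Phi_a(\w):=\frac{M_4-M_0M_2-M_1^2}{M_0^3}-\frac{4aM_1}{M_0^{3/2}} .
\]

\begin{proposition}\label{prop:blow}
As $\w\to\z$ within $\V(\z)\cap\{M_0>0\}$, we have $\liminf\Phi_a(\w)=h(a)$.
\end{proposition}

\begin{proof}
Let $g$ and $\sigma$ be extremal in Theorem \ref{thm:3}, with $\sigma$ compactly
supported. The maps $f(x)=\varepsilon g(x/\varepsilon)$ are univalent and tend to
the identity as $\varepsilon\downarrow0$. By \eqref{eq:Mk} they have
$M_k=\varepsilon^{k+2}(m_k(\sigma)+o(1))$, so $\Phi_a\to E_a(\sigma)=h(a)$. This
proves that the lower limit is at most $h(a)$.

Conversely, take a sequence of univalent maps $f$ such that $\w=f(\z)\to\z$,
$M_0(\w)>0$ and $\Phi_a(\w)\to l<\infty$. We suppress the index. By Montel's
theorem and the Schwarz lemma, $f$ tends to the identity locally uniformly. Put
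$\varepsilon:=M_0(\w)^{1/2}$, so that $\varepsilon\to0$. Let $\tilde\sigma$ be the
image of $\varepsilon^{-2}(P(0)/P)\,d\mu$ under $s\mapsto s/\varepsilon$. By
\eqref{eq:Mk} it is a probability measure with $m_4<\infty$, and
\[
\Phi_a(\w)=E_a(\tilde\sigma)\ge m_4-2m_4^{1/2}-4a\,m_4^{1/4}.
\]
So the fourth moments are bounded. Along a subsequence, $\tilde\sigma$ converges
weakly to a probability measure $\sigma$. The first two moments converge and the
fourth is lower semicontinuous, so $E_a(\sigma)\le l$. By Theorem \ref{thm:3}, it
suffices to show that the function \eqref{eq:g} of $\sigma$ is univalent.

Write
\[
f(x)=\phi(x)+\int_{|s|\le1}\frac{d\mu(s)}{s-x}.
\]
Since $\mu([-1,1])=O(\varepsilon^2)$, the functions $\phi$ also tend to the
identity in $\Ha$. They have Nevanlinna representations whose measures are carried
by $|s|>1$, and $\phi(i)$ is bounded. Therefore they are holomorphic and uniformly
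bounded in $|x|<1/2$. By Vitali's theorem they tend to the identity there as well.
Consequently, locally uniformly in $\Ha$,
\[
\frac{f(\varepsilon x)-\phi(0)}\varepsilon
=\frac{\phi(\varepsilon x)-\phi(0)}\varepsilon
+\int_{|s|\le1/\varepsilon}\frac{P(\varepsilon s)}{P(0)}\,
\frac{d\tilde\sigma(s)}{s-x}
\ \longrightarrow\ x+\int\frac{d\sigma(s)}{s-x}.
\]
Here we used that the weights $P(\varepsilon s)/P(0)$ are uniformly bounded on the
range of integration and tend to $1$ locally uniformly. The limit is not constant,
so it is univalent by Hurwitz's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

(a) The case $n=1$ is trivial. For $n=2$ the usual Pick matrix works, since a
solvable two-point problem with $w_1\ne w_2$ is solved by a composition of
automorphisms and a dilation.

Let $n=3$. For $\w$ near $\z$, define $K(\w)$ by deforming the triangle of $\z$
continuously. The derivation of \eqref{eq:Gamma} applies unchanged. The functions
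$C(\w)$ and $R(\w)$ are real-analytic, because the integrals in \eqref{eq:tau} are
half-periods over cycles that can be kept away from the nodes. An inclusion
$g(K(\w))\subseteq K(\z)$ implies
$\dH(c(\z),g(c(\w)))\le\rho(\z)-\rho(\w)$, and the right-hand side tends to $0$ as
$\w\to\z$. Since $\Gamma$ acts freely and properly discontinuously on
$\C\setminus\R$, this forces $g=\mathrm{id}$ for $\w$ near $\z$. So we may take
\[
M(\w)=\begin{pmatrix}R(\z)-R(\w)&C(\z)-C(\w)\\[1mm]
\overline{C(\z)-C(\w)}&R(\z)-R(\w)\end{pmatrix}.
\]

(b) We use the following facts about globally subanalytic sets, see \cite{vdD,DM}.
This class contains the semialgebraic sets and the bounded subanalytic subsets of
$\R^N$. It is closed under products, Boolean operations and projections, and hence
under all first-order definitions. If a function $(0,1)\to\R$ has a globally
subanalytic graph, then near $0$ it either vanishes or is asymptotic to $ba^r$ with
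$b\ne0$ and $r$ rational.

Suppose that $\V(\z)$ is subanalytic near $\z$. Then its intersection $X$ with a
small closed ball about $\z$ is globally subanalytic. The function
$(a,\w)\mapsto\Phi_a(\w)$ is semialgebraic, and Proposition \ref{prop:blow} says
that
\[
h(a)=\sup_{\delta>0}\ \inf\{\Phi_a(\w)\,:\,\w\in X,\ |\w-\z|<\delta,\
M_0(\w)>0\}.
\]
This is a first-order definition, so the graph of $h$ is globally subanalytic. But
$h(a)\sim\frac43a^2\log a$ by \eqref{eq:log}, a contradiction. The proof of Theorem
\ref{thm:2} is complete.

\end{document}
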